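\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{result}{Result}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\vskip4pt\noindent\textbf{Step #1}.}
\allowdisplaybreaks

\begin{document}
\title{\sc Patterned matrices with independent entries:\\ all limit laws, and the density of the Hankel law}
\author{Claude}
\date{Autonomous unpublished manuscript}
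\maketitle

\begin{abstract}
Bose, Saha and Sen proved that the expected spectral distributions of reverse circulant, symmetric circulant, Toeplitz and Hankel matrices with independent entries converge, under conditions on all the moments of the entries. We remove these conditions and find all limits of the spectral distribution itself for independent, uniformly small, centred entries. The limits are random measures indexed by a Gaussian part and a L\'evy measure. For the circulants, and for all four matrices when the entries are i.i.d.\ with an arbitrary law depending on $n$, we give a necessary and sufficient condition for convergence. For a single i.i.d.\ sequence, almost sure convergence turns out to require finite variance.

We also show that a non-degenerate Gaussian part forces the Toeplitz and Hankel limits to have a bounded density. In particular the Hankel law of Bryc, Dembo and Jiang is absolutely continuous, as they conjectured.
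\end{abstract}

\section{Introduction}\label{sec:intro}
For a Hermitian matrix $A$ with eigenvalues $\lambda_1,\dots,\lambda_n$, the probability measure
$$\mu_A=\frac1n\sum_{i=1}^n\delta_{\lambda_i}$$
is its \textit{empirical spectral distribution} (ESD). When $A$ is random, $\E\mu_A$ is the \textit{expected} ESD (EESD). We view the ESD as a random element of the space of probability measures on $\mathbb R$ with the weak topology. It may then converge almost surely, in probability or in distribution. The last of these is the weakest, and it implies convergence of the EESD. A limit, random or not, is called a \textit{limiting spectral distribution} (LSD).

Our matrices have the form $A_n(x)=(x_{L(a,b)})_{1\le a,b\le n}$, where $x=(x_j)_{j\in J_n}$ is a real input sequence whose law may depend on $n$.

\vskip4pt\noindent\textbf{Reverse circulant matrix} $RC_n$: $L(a,b)=(a+b-2)\bmod n$, $J_n=\{0,\dots,n-1\}$.

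\vskip4pt\noindent\textbf{Symmetric circulant matrix} $SC_n$: $L(a,b)=\min(|a-b|,n-|a-b|)$, $J_n=\{0,\dots,\lfloor n/2\rfloor\}$.

\vskip4pt\noindent\textbf{Toeplitz matrix} $T_n$: $L(a,b)=|a-b|$, $J_n=\{0,\dots,n-1\}$.

\vskip4pt\noindent\textbf{Hankel matrix} $H_n$: $L(a,b)=a+b-1$, $J_n=\{1,\dots,2n-1\}$.
\vskip4pt

For sums of independent, uniformly small random variables, the possible limits and the exact conditions for convergence are classical \cite{GK}. We ask the same two questions for the spectra of these matrices. Bose, Saha and Sen \cite{BSS} gave sufficient moment conditions for convergence of the EESD. We show that the ESD is governed by the L\'evy--Khintchine data of the entries, together with their positions in the matrix, and that no moments are needed. Related questions for Wigner matrices are treated in \cite{Jung,Chin}.

Section \ref{sec:existing} reviews earlier work and Section \ref{sec:main} states our theorems. Section \ref{sec:prelim} collects some tools, and Section \ref{sec:Phi} constructs the limit laws. The theorems are proved in Section \ref{sec:proofs}. In Section \ref{sec:disc} we recover the theorems of \cite{BSS}, give examples, and list what remains open.

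\section{Existing results}\label{sec:existing}
The finite variance case is due to \cite{BM,BoseSen} for the circulants and to \cite{BDJ,HM} for the other two matrices; see also \cite{Bose}.

\begin{result}\label{res:iid}
Let $x_j=X_j/\sqrt n$, with $X_j$ i.i.d.\ of mean $0$ and variance $1$. Then the ESD of each of the four matrices converges almost surely to a non-random law of variance $1$ which does not depend on the law of $X_j$.
\end{result}

Denote the Toeplitz and Hankel limits by $\mathcal L_T$ and $\mathcal L_H$. It was conjectured in \cite{BDJ} that they have densities. Sen and Vir\'ag \cite{SV} proved that $\mathcal L_T$ has a bounded density. The Hankel case is listed as open in \cite{SV} and, recently, in \cite{BV}.

The main theorems of \cite{BSS} concern triangular arrays. Their \textit{Assumption A} asks for truncation levels $t_n$ such that $\xi_j=x_j\one_{\{|x_j|\le t_n\}}$ satisfies the following for all $k\geq1$.
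\begin{enumerate}
\item[(i)] $n\E\xi_j^{2k}=g_{2k,n}(j/n)$, where the $g_{2k,n}$ are bounded and Riemann integrable, and $n^\alpha\max_j|\E\xi_j^{2k-1}|\to0$ for all $\alpha<1$.
\item[(ii)] $g_{2k,n}\to g_{2k}$ uniformly.
\item[(iii)] The numbers $\alpha_{2k}=\sum_\pi\prod_{V\in\pi}\|g_{|V|}\|_\infty$, where $\pi$ runs over the partitions of $\{1,\dots,2k\}$ into blocks of even size, satisfy Carleman's condition $\sum_k\alpha_{2k}^{-1/2k}=\infty$.
\end{enumerate}

\begin{result}[\cite{BSS}]\label{res:BSS}
Let the entries be independent and satisfy Assumption A, and let $\sum_j\E(x_j-\xi_j)^2\to0$. Then the EESD of each of the four matrices converges to a symmetric law whose moments are determined by the $g_{2k}$.
\end{result}

Random limits of the ESD are known for two families of i.i.d.\ entries.

\begin{result}\label{res:random}
The ESD converges in distribution to a random measure
\begin{enumerate}
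\item[(a)] for all four matrices, if the entries are Bernoulli$(p_n)$ with $np_n\to\lambda\in(0,\infty)$ (Banerjee and Bose \cite{BB});
\item[(b)] for the circulants (Bose, Guha, Hazra and Saha \cite{BGHS}, following Knight \cite{Knight}) and for the Toeplitz matrix (Biswas and Sen \cite{BiS}), if the entries are suitably scaled variables from the domain of attraction of a stable law of index $\alpha<2$.
\end{enumerate}
\end{result}

In (b) the limit is described by attaching independent uniform phases to the points of a Poisson process. We borrow this device in Section \ref{sec:Phi}.

\section{Main results}\label{sec:main}
We need some notation to describe the limits. Each index $j\in J_n$ has a \textit{position} $u_j$ in a space $U$, which carries a weight $w$ and a measure $\ell$:
$$\begin{array}{c|cccc}
 & RC_n & SC_n & T_n & H_n\\ \hline
U&\{0\}&\{0\}&[0,1)&(0,2)\\
u_j&0&0&j/n&j/n\\
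w(u)&1&2&2(1-u)&\min(u,2-u)\\
\ell&\delta_0&\frac12\delta_0&\text{Lebesgue}&\text{Lebesgue}
\end{array}$$
For compact $K\subset U$ put $\widehat K=K\times[0,\infty)$. Let $\cM$ be the set of Borel measures on $U\times[0,\infty)$ which are finite on every $\widehat K$. A \textit{test function} is a bounded continuous function vanishing outside some $\widehat K$. Convergence in $\cM$ means convergence of the integrals of all test functions.

\vskip4pt\noindent\textbf{Balanced partitions:} Let $\cS_k=\{-1,1\}^k$ for $SC_n$ and $T_n$. For $RC_n$ and $H_n$, let $\cS_k$ consist of the single sequence $\eps_l=(-1)^l$. For $\eps\in\cS_k$, let $B(\eps)$ be the set of partitions of $[k]=\{1,\dots,k\}$ with $\sum_{l\in V}\eps_l=0$ for every block $V$. These give the even and the symmetric partitions of \cite{BSS}.

For $v\in U^k$ put $p_\eps(v)=1$ in the circulant cases. In the other two cases let $p_\eps(v)$ be the Lebesgue measure of the set of $t_0\in[0,1]$ for which $t_1,\dots,t_k\in[0,1]$, where
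$$t_l=t_{l-1}+\eps_lv_l\quad\text{(Toeplitz)},\qquad t_l=v_l-t_{l-1}\quad\text{(Hankel)}.$$
The function $p_\eps$ is continuous, with values in $[0,1]$.

\vskip4pt\noindent\textbf{Configurations:} A \textit{configuration} is an element of $\cM$ of the form
\begin{equation}\label{eq:config}
\eta=\sigma\otimes\delta_0+\sum_ir_i^2\,\delta_{(v_i,r_i)},
\end{equation}
where $\sigma$ is a measure on $U$ and $(v_i,r_i)$ is a countable family of points, repetitions being allowed. Let $\eta^{(b)}$ be obtained by multiplying out $\eta^{\otimes b}$ and deleting the terms in which some label $i$ occurs more than once. If the total mass $|\eta|$ is finite, put
\begin{equation}\label{eq:mk}
m_k(\eta)=\sum_{\eps\in\cS_k}\sum_{\pi\in B(\eps)}\int p_\eps(v_\pi)\prod_{V\in\pi}r_V^{|V|-2}\ d\eta^{(|\pi|)}.
\end{equation}
Here there is one variable $(v_V,r_V)$ for each block, $0^0=1$, and the $l$th coordinate of $v_\pi$ is $v_V$ when $l\in V$. Lemma \ref{lem:Phi} shows that the $m_k(\eta)$ are the moments of a unique, symmetric, probability measure $\Phi(\eta)$, and that $\Phi$ extends continuously to all configurations.

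\vskip4pt\noindent\textbf{The limit laws:} Each $G\in\cM$ has a \textit{Gaussian part} $\sigma$ and a \textit{L\'evy measure} $\nu$:
$$\sigma(du)=G(du\times\{0\}),\qquad \nu(du,dr)=\frac{1+r^2}{r^2}\one_{\{r>0\}}G(du,dr).$$
Let $\eta_G$ be the configuration \eqref{eq:config} in which $(v_i,r_i)$ is a Poisson process of intensity $\nu$. Define the random probability measure
$$\mu_G=\Phi(\eta_G).$$
Mecke's formula gives $\E\eta_G^{(b)}=((1+r^2)G)^{\otimes b}$. So for finite $G$ and even $k$ we have, in $[0,\infty]$,
\begin{equation}\label{eq:mean}
\int\lambda^k\,\E\mu_G(d\lambda)=\sum_{\eps\in\cS_k}\sum_{\pi\in B(\eps)}\int p_\eps(v_\pi)\prod_{V\in\pi}r_V^{|V|-2}(1+r_V^2)\,G(dv_V,dr_V).
\end{equation}

\noindent\textbf{Assumption I.} For each $n$ the entries are independent, and $\max_j\PP(|x_j|>t)\to0$ for every $t>0$.
\vskip4pt

This is the standing assumption in the theory of sums. As in that theory, we centre by truncated means. Put
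$$c_j=\E[x_j\one_{\{|x_j|\le1\}}],\qquad y_j=x_j-c_j,\qquad G_n=\sum_{j\in J_n}\E\Big[\frac{y_j^2}{1+y_j^2}\,\delta_{(u_j,|y_j|)}\Big]\in\cM.$$
Throughout, $x'$ is an independent copy of $x$ and $s_j=x_j-x_j'$.

\begin{theorem}\label{thm:general}
Consider any of the four patterns, with entries satisfying Assumption I.
\begin{enumerate}
\item[(a)] If $G_n\to G$ in $\cM$, then the ESD of $A_n(y)$ converges in distribution to $\mu_G$, and its EESD converges to $\E\mu_G$.
\item[(b)] If the EESDs of $A_n(x)-D_n$ are tight for some non-random symmetric matrices $D_n$, then $\{G_n\}$ is relatively compact. The subsequential limits in distribution of the ESD of $A_n(y)$ are exactly the $\mu_G$, with $G$ a limit point of $\{G_n\}$.
\item[(c)] Every $G\in\cM$ is the limit of $G_n$ for some symmetrically distributed entries satisfying Assumption I. The measure $\mu_G$ is non-random if and only if $\nu=0$.
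\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:centre}
By \eqref{eq:d} and \eqref{eq:rank} below, $A_n(y)$ may be replaced by $A_n(x)$ if there are constants $\bar c_n$ with $\sum_{u_j\in K}(c_j-\bar c_n)^2\to0$ for each compact $K$. This covers symmetric entries, i.i.d.\ entries, and the truncated entries of Assumption A.
\end{remark}

For the circulants, positions play no role and $\sigma$ is a number. Here the condition in (a) is also necessary.

\begin{theorem}\label{thm:circ}
Consider $RC_n$ or $SC_n$ under Assumption I. The following are equivalent.
\begin{enumerate}
\item[(i)] The EESD of $A_n(y)$ converges to a probability measure.
\item[(ii)] The ESD of $A_n(y)$ converges in distribution.
\item[(iii)] $\sum_{j\in J_n}s_j$ converges in distribution.
\item[(iv)] $G_n$ converges to some $G\in\cM$.
\end{enumerate}
Let $W=\sqrt\sigma Z+\sum_ir_iz_i$, where $Z$ is standard complex Gaussian, the $z_i$ are uniform on the unit circle, $(r_i)$ is Poisson with intensity $\nu$, and all are independent. Then $\mu_G$ is the conditional law given $(r_i)$ of $2\Re W$ for $SC_n$, and of $|W|$ times an independent fair sign for $RC_n$.
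\end{theorem}

For identically distributed entries no hypothesis at all is needed.

\begin{theorem}\label{thm:rows}
Consider any of the four patterns. For each $n$ let the entries be i.i.d., with an arbitrary law depending on $n$. Let $S_n$ be a sum of $n$ independent copies of $x_1-x_1'$.
\begin{enumerate}
\item[(a)] The ESD of $A_n(x)$ converges in distribution if and only if $S_n$ does. In that case the limit of $S_n$ has characteristic function
\begin{equation}\label{eq:LK}
\exp\Big(-\sigma_0t^2-2\int_{(0,\infty)}(1-\cos tr)\,\nu_0(dr)\Big),
\end{equation}
and the LSD is $\mu_G$ with $\sigma=\sigma_0\ell$ and $\nu=\ell\otimes\nu_0$.
\item[(b)] The ESD converges in probability to a non-random law if and only if $S_n$ converges to a (possibly degenerate) normal law.
\item[(c)] If the EESD converges to a law whose moments are finite and satisfy Carleman's condition, then $S_n$ converges in distribution. For the circulants this holds for any limit law.
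\end{enumerate}
\end{theorem}

The next theorem contains a converse to Result \ref{res:iid}.

\begin{theorem}\label{thm:seq}
Consider any of the four patterns, and let $X_0,X_1,\dots$ be i.i.d.\ and non-degenerate. There are $b_n>0$ such that the ESD of $A_n(X)/b_n$ converges, to a limit which is not almost surely $\delta_0$,
\begin{enumerate}
\item[(a)] in distribution, if and only if $X_0-X_1$ is in the domain of attraction of a stable law of index $\alpha\in(0,2]$;
\item[(b)] in probability, if and only if this holds with $\alpha=2$;
\item[(c)] almost surely, if and only if $\E X_0^2<\infty$.
\end{enumerate}
\end{theorem}

Our last theorem is about the regularity of the limits.

\begin{theorem}\label{thm:density}
Let $a>0$.
\begin{enumerate}
\item[(a)] Let $n\ge2$ and let $H_n$ have i.i.d.\ $N(0,a^2/n)$ entries. For every non-random real symmetric $D$, the EESD of $D+H_n$ has a density bounded by $4/a$. In particular, $\mathcal L_H$ has a density bounded by $4$.
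\item[(b)] For the Toeplitz and Hankel patterns, $\Phi(\eta)$ has a density bounded by $4/a$ whenever $\sigma\ge a^2\ell$. So in Theorem \ref{thm:rows} their LSDs almost surely have bounded densities if $\sigma_0>0$.
\end{enumerate}
\end{theorem}

\section{Preliminaries}\label{sec:prelim}
We write $\tr$ for the trace divided by the order of the matrix, and $N(A,t)=\mu_A\{|\lambda|>t\}$. Let
$$d(\mu,\mu')=\sup_f\Big|\int f\,d\mu-\int f\,d\mu'\Big|,$$
the supremum being over functions with Lipschitz constant and total variation at most $1$. This metric lies between the square of the L\'evy metric and the bounded Lipschitz metric. So it is complete and metrises weak convergence. The rank, Hoffman--Wielandt and Weyl inequalities (see \cite{BaiS}) give, for Hermitian $A,B$ of order $m$,
\begin{gather}
d(\mu_A,\mu_B)\le\min\big\{m^{-1}\rank(A-B),\ (\tr(A-B)^2)^{1/2}\big\},\label{eq:d}\\
N(A+B,2t)\le N(A,t)+N(B,t).\label{eq:weyl}
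\end{gather}

The topology of $\cM$ is the vague topology of \cite[Chapter 4]{Kal}, with the subsets of the $\widehat K$ as bounded sets. We use three facts from there. The space $\cM$ is Polish. A sequence $\{G_n\}$ is relatively compact if and only if for each $K$ the masses $G_n(\widehat K)$ are bounded and $\sup_nG_n(K\times(R,\infty))\to0$ as $R\to\infty$. Random elements $\eta_n$ of $\cM$ converge in distribution to $\eta$ if $\E\exp(-\int f\,d\eta_n)\to\E\exp(-\int f\,d\eta)$ for all test functions $f\ge0$.

\subsection{Link functions and circuits}
Write $A_n(x)=\sum_jx_jE_j$, where $E_j$ is the $0$--$1$ matrix of the set $\{L=j\}$. Call $j=0$ \textit{exceptional} for $T_n$, and $j=0,n/2$ exceptional for $SC_n$. We have $\|E_j\|\le2$. Also $\tr E_j^2=w(u_j)$, except that $\tr E_j^2=w(u_j)/2$ for exceptional $j$. In particular $\tr A_n(x)^2\le2\sum_jx_j^2$. For compact $K\subset U$ put $c_K=\frac12\min_Kw>0$.

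For $0<\delta<1$, let $K_\delta$ be $[0,1-\delta]$ for $T_n$, $[\delta,2-\delta]$ for $H_n$, and $U$ for the circulants. Counting the rows that meet the corners of the matrix shows that
\begin{equation}\label{eq:rank}
\text{the matrices $E_j$ with $u_j\notin K_\delta$ together occupy at most $2\delta n$ rows.}
\end{equation}

For $T_n$ and $SC_n$ and non-exceptional $j$ we have $E_j=E_j^++E_j^-$. Here the $(a,b)$ entry of $E_j^\pm$ is the indicator of $b=a\pm j$, taken modulo $n$ for $SC_n$. For $RC_n$ and $H_n$ put $E_j^\pm=E_j$. For $\eps\in\cS_k$ and $\mathbf j=(j_1,\dots,j_k)$ let
$$q_n(\eps,\mathbf j)=\tr(E_{j_1}^{\eps_1}\cdots E_{j_k}^{\eps_k})\in[0,1].$$

\begin{lemma}\label{lem:circuit}
For $RC_n$ and $H_n$ with $k$ odd, $q_n\le2/n$. In all other cases, $q_n(\eps,\mathbf j)=0$ unless $\sum_l\eps_lj_l\equiv0\pmod n$, and $q_n(\eps,\mathbf j)=p_\eps(u_{j_1},\dots,u_{j_k})$ if $\sum_l\eps_lj_l=0$.
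\end{lemma}
\begin{proof}
The number $nq_n$ counts circuits $a_0,\dots,a_k=a_0$ in $[n]$. The steps are $a_l=a_{l-1}+\eps_lj_l$ for $T_n$ and $a_l=j_l+1-a_{l-1}$ for $H_n$. For $SC_n$ and $RC_n$ they are $a_l\equiv a_{l-1}+\eps_lj_l$ and $a_l\equiv j_l+2-a_{l-1}$ modulo $n$. In each case $a_0$ determines the circuit.

For $RC_n$ and $H_n$ with $k$ odd, the condition $a_k=a_0$ fixes $2a_0$ modulo $n$. Otherwise $a_k-a_0=\sum_l\eps_lj_l$, modulo $n$ for the circulants. Finally, for $T_n$ and $H_n$, if $nt_0\in(a_0-1,a_0)$ then $nt_l\in(a_l-1,a_l)$ for all $l$. This gives the last claim.
\end{proof}

\subsection{A lower bound for the spread of the spectrum}
All our necessity statements rest on the following lemma.

\begin{lemma}\label{lem:PZ}
Let $A=\sum_je_ja_jM_j$ be a finite sum, with $a_j$ real, $M_j$ Hermitian and $e_j$ independent fair signs. Suppose $\|M_j\|\le2$ and $\tr M_j^2\ge c>0$ for all $j$ in a set $I$. If $Q=\sum_{j\in I}a_j^2>2t^2/c$, then $\E N(A,t)\ge c^2/384$.
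\end{lemma}
\begin{proof}
Let $B$ be the sum over $I$. Then $\E\tr B^2\ge cQ$ and $\E\tr B^4\le48Q^2$. The Paley--Zygmund inequality for $\lambda^2$ under $\E\mu_B$ gives $\E N(B,t)\ge c^2/192$. Reversing the signs outside $I$ gives a matrix $A'$ with the law of $A$, and $A+A'=2B$. By \eqref{eq:weyl}, $\E N(B,t)\le2\E N(A,t)$.
\end{proof}

\subsection{Sums of independent variables}
The next lemma is classical \cite{GK}. We prove it in the form that we need.

\begin{lemma}\label{lem:sums}
Take any array with finite rows that satisfies Assumption I. Put $\gamma_j=\E[y_j^2/(1+y_j^2)]$ and $\Gamma_n=\sum_j\E[y_j^2(1+y_j^2)^{-1}\delta_{|y_j|}]$.
\begin{enumerate}
\item[(i)] $\max_j\gamma_j\to0$. For $R\ge2$ and large $n$, $|\E y_j\one_{\{|y_j|\le R\}}|\le5(R+1)\gamma_j$.
\item[(ii)] If $\sum_js_j^2$ is tight, then $\{\Gamma_n\}$ is weakly relatively compact.
\item[(iii)] $\sum_js_j$ converges in distribution if and only if $\Gamma_n$ converges weakly to a finite measure $\Gamma$. The limit is then given by \eqref{eq:LK}, with $\sigma_0=\Gamma\{0\}$ and $\nu_0=(1+r^{-2})\Gamma$ on $(0,\infty)$.
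\end{enumerate}
\end{lemma}
\begin{proof}
Put $\beta_j=\PP(|x_j|>1)$, so that $\E y_j\one_{\{|x_j|\le1\}}=c_j\beta_j$.

(i) Assumption I gives $\max|c_j|\to0$, and hence $\max\gamma_j\to0$. For large $n$ we have $\beta_j\le\PP(|y_j|>1/2)\le5\gamma_j$. The truncated mean is at most $(R+1)\beta_j$ in absolute value.

(ii) We have $\sum_j\E(1-e^{-\theta s_j^2})\le-\log\E\exp(-\theta\sum_js_j^2)$, which tends to $0$ uniformly in $n$ as $\theta\downarrow0$. So $\sum_j\E\min(s_j^2,4)$ is bounded, and $\sum_j\PP(|s_j|>R)\to0$ uniformly in $n$ as $R\to\infty$.

For large $n$, $\PP(|x_j'|\le1/2)\ge1/2$ and therefore $\PP(|x_j|>R)\le2\PP(|s_j|>R-1/2)$. This controls the tails of $\Gamma_n$ and shows that $\sum_j\beta_j$ is bounded. Restricting to the event $|x_j|,|x_j'|\le1$ gives
$$\E\min(s_j^2,4)\ge2(1-\beta_j)\E[y_j^2\one_{\{|x_j|\le1\}}]-2c_j^2\beta_j^2.$$
Hence $\gamma_j\le\E\min(s_j^2,4)+2\beta_j$, and the masses of the $\Gamma_n$ are bounded.

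(iii) By (i), $|\E\sin ty_j|+\E(1-\cos ty_j)\le C_t\gamma_j$. So
$$\E e^{its_j}=|\E e^{ity_j}|^2=1-2\E(1-\cos ty_j)+O(\gamma_j^2).$$
If $\Gamma_n\to\Gamma$, the product over $j$ tends to \eqref{eq:LK}. Conversely, let $\sum s_j$ converge. Lemma \ref{lem:PZ} for $1\times1$ matrices, applied conditionally on the $|s_j|$, shows that $\sum s_j^2$ is tight. So $\{\Gamma_n\}$ is relatively compact. It has only one limit point, by uniqueness in the L\'evy--Khintchine formula.
\end{proof}

\section{Existence of $\Phi(\eta)$}\label{sec:Phi}
Call a configuration \textit{finite} if $|\eta|<\infty$, and \textit{simple} if $\sigma=0$ and there are finitely many points. Every finite configuration is a weak limit of simple ones. Indeed, we may keep finitely many points, approximate $\sigma$ by a finitely supported measure, and replace each of its atoms $b\delta_v$ by $m$ copies of the point $(v,\sqrt{b/m})$. Given $K$, the parts of $\eta$ over $K$ and over $U\setminus K$ can be approximated separately, using positions in these sets.

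Let $z_1,z_2,\dots$ be independent and uniform on the unit circle.

\begin{lemma}\label{lem:moments}
On finite configurations, $m_k$ is continuous under weak convergence. It vanishes for odd $k$, and
\begin{equation}\label{eq:subg}
0\le m_{2k}(\eta)\le(2k-1)!!\,(2|\eta|)^k.
\end{equation}
\end{lemma}
\begin{proof}
For odd $k$, $B(\eps)$ is empty. If $\sigma=0$, then \eqref{eq:mk} can be written as
\begin{equation}\label{eq:phase}
m_k(\eta)=\sum_{\eps\in\cS_k}\sum_{i_1,\dots,i_k}p_\eps(v_{i_1},\dots,v_{i_k})\,r_{i_1}\cdots r_{i_k}\,\E\big[z_{i_1}^{\eps_1}\cdots z_{i_k}^{\eps_k}\big],
\end{equation}
because the expectation is $1$ if the partition of $[k]$ by equal labels lies in $B(\eps)$, and is $0$ otherwise.

Expand this expectation in joint cumulants. A cumulant vanishes if it involves two different labels, or if its exponents do not add up to zero. Let $\kappa_{2m}$ be the joint cumulant of $m$ copies of $z_1$ and $m$ copies of $\bar z_1$. We obtain
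\begin{equation}\label{eq:cum}
m_k(\eta)=\sum_{\eps\in\cS_k}\sum_{\pi\in B(\eps)}\int p_\eps(v_\pi)\prod_{V\in\pi}\kappa_{|V|}\,r_V^{|V|-2}\,\eta(dv_V,dr_V).
\end{equation}
The identity holds for each sign sequence separately, and with any bounded function in place of $p_\eps$. It extends to $\sigma\neq0$. In both \eqref{eq:mk} and \eqref{eq:cum}, the measure $\sigma\otimes\delta_0$ contributes only on blocks of size two, and $\kappa_2=1$. So we may fix the blocks that carry $\sigma\otimes\delta_0$ and apply the case $\sigma=0$ to the remaining elements of $[k]$.

A configuration of mass at most $M$ is supported on $\{r\le\sqrt M\}$. On this set the integrands in \eqref{eq:cum} are bounded and continuous. Hence $m_k$ is continuous.

It now suffices to prove \eqref{eq:subg} for simple $\eta$. Each non-zero term of \eqref{eq:phase}, with $2k$ in place of $k$, admits a pairing of $[2k]$ in which partners have equal labels and opposite signs. There are $(2k-1)!!$ pairings and at most $2^k$ sign sequences for each. The sum over the labels is at most $|\eta|^k$.
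\end{proof}

\begin{lemma}\label{lem:Phi}
There is a continuous map $\Phi$ from the configurations, with the topology of $\cM$, to the symmetric probability measures on $\mathbb R$, with the following properties.
\begin{enumerate}
\item[(i)] For finite $\eta$, $\Phi(\eta)$ is the unique law with moments $m_k(\eta)$.
\item[(ii)] If $\eta$ and $\eta'$ agree on $\widehat K_\delta$, then $d(\Phi(\eta),\Phi(\eta'))\le2\delta$.
\item[(iii)] If $\eta,\eta'$ are simple, with points $(v_i,r_i)$ and $(v_i,r_i')$, then $d(\Phi(\eta),\Phi(\eta'))^2\le2\sum_i(r_i-r_i')^2$.
\item[(iv)] If $\eta(\widehat K)>2t^2/c_K$, then $\Phi(\eta)\{|\lambda|\ge t\}\ge c_K^2/384$.
\end{enumerate}
\end{lemma}
\begin{proof}
We construct $\Phi$ in three steps.

\step1 Let $\eta$ be simple. Choose non-exceptional $j_i=j_i(n)\in J_n$ with $u_{j_i}\to v_i$. Put $M=\sum_ir_iM_i$, where
$$M_i=z_iE_{j_i}^++\bar z_iE_{j_i}^-\quad(SC_n,\,T_n),\qquad
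M_i=\begin{pmatrix}0&z_iE_{j_i}\\ \bar z_iE_{j_i}&0\end{pmatrix}\quad(RC_n,\,H_n).$$
These are Hermitian, with $\|M_i\|\le2$ and $\tr M_i^2=w(u_{j_i})$. In the second case $\tr M^k=0$ for odd $k$. Otherwise $\E\tr M^k$ is the right side of \eqref{eq:phase} with $q_n(\eps,(j_{i_1},\dots,j_{i_k}))$ in place of $p_\eps$. By Lemma \ref{lem:circuit} it tends to $m_k(\eta)$. Since $\|M\|\le2\sum r_i$, the EESD of $M$ converges to a law $\Phi(\eta)$ satisfying (i).

Applying \eqref{eq:d} and \eqref{eq:rank} to these matrices gives (ii) and (iii) for simple configurations. The $M_i$ are independent and symmetrically distributed. So Lemma \ref{lem:PZ} applies with $I=\{i:v_i\in K\}$ for large $n$. It gives (iv), because a lower bound on the mass of a closed set survives weak limits.

\step2 Let $\eta$ be finite, and approximate it weakly by simple $\eta_m$. By Lemma \ref{lem:moments} the moments of $\Phi(\eta_m)$ converge to $m_k(\eta)$, and these satisfy Carleman's condition. So $\Phi(\eta_m)$ converges to a law $\Phi(\eta)$ satisfying (i). The same argument shows that $\Phi$ is continuous under weak convergence of finite configurations. Properties (ii) and (iv) follow by approximating separately inside and outside $K_\delta$, respectively $K$.

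\step3 For general $\eta$, let $\eta_\delta$ be its restriction to $\widehat K_\delta$. By (ii), $\Phi(\eta_\delta)$ is Cauchy as $\delta\downarrow0$. Define $\Phi(\eta)$ as the limit. This agrees with Step 2 for finite $\eta$, and (ii) and (iv) persist.

Let $\chi:U\to[0,1]$ be continuous, compactly supported and equal to $1$ on $K_\delta$. Let $\eta^\chi$ be obtained from $\eta$ by replacing $\sigma$ with $\chi^2\sigma$ and $r_i$ with $\chi(v_i)r_i$. Then
$$\int f\,d\eta^\chi=\int\chi(u)^2f(u,\chi(u)r)\,\eta(du,dr).$$
So convergence of $\eta$ in $\cM$ implies weak convergence of $\eta^\chi$, and $\eta\mapsto\Phi(\eta^\chi)$ is continuous. By (ii) this map is uniformly within $2\delta$ of $\Phi$. Hence $\Phi$ is continuous.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}
To an input sequence $\xi$ we attach the simple configuration
$$\eta_n(\xi)=\sum_{j\in J_n}\xi_j^2\,\delta_{(u_j,|\xi_j|)}.$$
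The main point is that the ESD is close to $\Phi(\eta_n(\xi))$ for most realisations of the entries. We compare moments before taking expectations, so only the moment problem with bound \eqref{eq:subg} has to be solved.

\begin{lemma}\label{lem:key}
Let $\xi_j$, $j\in J_n$, be independent with mean zero, and zero for exceptional $j$. Suppose $|\xi_j|\le R$ and $\sum_j\E\xi_j^2\le C$ for constants $R,C\ge1$, and $\max_j\E\xi_j^2\to0$. Then $d(\mu_{A_n(\xi)},\Phi(\eta_n(\xi)))\to0$ in probability.
\end{lemma}
\begin{proof}
We have
$$\tr A_n(\xi)^k=\sum_{\eps\in\cS_k}\sum_{\mathbf j}q_n(\eps,\mathbf j)\,\xi_{j_1}\cdots\xi_{j_k}.$$
Consider the terms for which the partition of $[k]$ by equal values of $j_l$ lies in $B(\eps)$. By Lemma \ref{lem:circuit} they add up to exactly $m_k(\eta_n(\xi))$. Let $\Delta_k$ be the sum of the other terms.

Expand $\E\Delta_k^2$ as a sum over $(\eps,\mathbf j)$ and $(\eps',\mathbf j')$. Group the terms by $\eps$, $\eps'$ and the partition $\rho$ of $[2k]$ given by equal values in $(\mathbf j,\mathbf j')$. The number of groups depends only on $k$. Let $j_V$ be the value on the block $V\in\rho$. The expectation of the product of the $\xi$'s is zero if $\rho$ has a singleton. Otherwise it is at most $R^{2k}\prod_{V\in\rho}\E\xi_{j_V}^2$ in absolute value.

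For $RC_n$ and $H_n$ with $k$ odd, the bound $q_n\le2/n$ now gives $\E\Delta_k^2=O(n^{-2})$. In the other cases $q_n(\eps,\mathbf j)\ne0$ forces
$$\sum_{V\in\rho}a_Vj_V\equiv0\pmod n,\qquad\text{where }a_V=\sum_{l\in V\cap[k]}\eps_l.$$
By the definition of $\Delta_k$, some $a_V$ is non-zero. Given the values on the other blocks, the congruence leaves at most $2k$ choices for this $j_V\in J_n$. So each group contributes at most $2kR^{2k}C^k\max_j\E\xi_j^2$. Thus $\Delta_k\to0$ in $L^2$ for every $k$.

Given $M,\theta>0$, there are $k_0$ and $\theta'>0$ with the following property: if $|\eta|\le M$ and the first $k_0$ moments of $\mu$ are within $\theta'$ of those of $\Phi(\eta)$, then $d(\mu,\Phi(\eta))<\theta$. If not, passing to a subsequence would give two sequences of laws at distance at least $\theta$ whose moments have the same limits. By \eqref{eq:subg} these limits satisfy Carleman's condition, which is a contradiction. Since $\PP(|\eta_n(\xi)|>M)\le C/M$, the lemma follows.
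\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}
All the steps below remain valid when $n$ runs through a subsequence.

\step1 Suppose $G_n\to G$, and put $D(\xi)=d(\mu_{A_n(\xi)},\Phi(\eta_n(\xi)))$. We show that $D(y)\to0$ in probability.

By \eqref{eq:d}, \eqref{eq:rank} and Lemma \ref{lem:Phi}, we always have $|D(\xi)-D(\xi')|\le3\|\xi-\xi'\|_2$. Moreover $|D(\xi)-D(\xi')|\le4\delta$ if $\xi_j=\xi_j'$ whenever $u_j\in K_\delta$.

Fix $\delta$. Choose $R\ge2$ such that $\sum_{u_j\in K_\delta}\PP(|y_j|>R)\le\delta$ for all $n$. Let $I_n$ be the set of non-exceptional $j$ with $u_j\in K_\delta$. For $j\in I_n$ put
$$b_j=\E y_j\one_{\{|y_j|\le R\}},\qquad\xi_j=y_j\one_{\{|y_j|\le R\}}-b_j,$$
and put $\xi_j=0$ otherwise. The sums $\sum_{I_n}\gamma_j\le G_n(\widehat K_\delta)$ are bounded, and $\E\xi_j^2\le(1+R^2)\gamma_j$. So by Lemma \ref{lem:sums}(i), Lemma \ref{lem:key} applies to $\xi$, and $\sum_{I_n}b_j^2\to0$. With probability at least $1-\delta$,
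$$D(y)\le4\delta+D(\xi)+3\Big(\sum_{j\in I_n}b_j^2+\sum_{j\text{ exceptional}}y_j^2\Big)^{1/2}.$$
The last two terms tend to zero in probability, and $\delta$ is arbitrary.

\step2 We show that $\eta_n(y)\to\eta_G$ in distribution. For a test function $f\ge0$, define
$$h(u,r)=\big(1-e^{-r^2f(u,r)}\big)\frac{1+r^2}{r^2}\quad(r>0),\qquad h(u,0)=f(u,0).$$
This is again a test function. The numbers $a_j=\E[1-\exp(-y_j^2f(u_j,|y_j|))]$ satisfy $0\le a_j\le\|h\|_\infty\gamma_j$ and $\sum_ja_j=\int h\,dG_n$. Hence
$$\E\exp\Big(-\int f\,d\eta_n(y)\Big)=\prod_j(1-a_j)\longrightarrow\exp\Big(-\int h\,dG\Big)=\E\exp\Big(-\int f\,d\eta_G\Big).$$
As $\Phi$ is continuous, $\Phi(\eta_n(y))\to\mu_G$ in distribution. Together with Step 1 this proves (a).

\step3 The matrix $A_n(s)$ is the difference of two copies of $A_n(x)-D_n$. Apply Lemma \ref{lem:PZ} conditionally on the $|s_j|$, and then \eqref{eq:weyl}. Using only the independence of the entries, we get
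\begin{equation}\label{eq:tight}
\frac{c_K^2}{384}\,\PP\Big(\sum_{u_j\in K}s_j^2>\frac{2t^2}{c_K}\Big)\le\E N(A_n(s),t)\le2\,\E N\big(A_n(x)-D_n,t/2\big).
\end{equation}
So tightness of the EESDs makes $\sum_{u_j\in K}s_j^2$ tight for each $K$. By Lemma \ref{lem:sums}(ii), $\{G_n\}$ is relatively compact.

If the ESD of $A_n(y)$ converges in distribution along a subsequence, then the EESDs are tight along it. So $G_n$ converges along a further subsequence, and (a) identifies the limit. Conversely, by (a), every limit point $G$ gives a subsequential limit $\mu_G$. This proves (b).

\step4 Suppose first that $\sigma=0$ and $\nu=\sum_{i\le m}\lambda_i\delta_{(v_i,r_i)}$. For large $n$ choose disjoint sets $I_1,\dots,I_m\subset J_n$ of size $\lfloor\sqrt n\rfloor$ with $\max_{j\in I_i}|u_j-v_i|\to0$. For $j\in I_i$, let $x_j$ take each of the values $\pm r_i$ with probability $\lambda_i/(2\lfloor\sqrt n\rfloor)$. In all other cases let $x_j=0$. Then $G_n\to G$ and $\max_j\PP(x_j\ne0)\to0$. Such $G$ are dense in $\cM$, so a diagonal argument gives the first claim of (c).

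If $\nu=0$, then $\eta_G$ and $\mu_G$ are non-random. If $\nu\ne0$, then $\nu(K\times[b,\infty))>0$ for some $K$ and $b>0$. So the random variable $\eta_G(\widehat K)$ is unbounded. If $\mu_G$ were almost surely equal to a fixed law $\mu$, Lemma \ref{lem:Phi}(iv) would give $\mu\{|\lambda|\ge t\}\ge c_K^2/384$ for all $t$. This is impossible. \qed

\subsection{Proof of Theorem \ref{thm:circ}}
For simple $\eta$, formula \eqref{eq:phase} gives $m_k(\eta)=\E(W+\overline W)^k$ for $SC_n$, and $m_{2k}(\eta)=\E|W|^{2k}$ for $RC_n$. This identifies $\Phi(\eta)$. The general case follows from the approximation at the start of Section \ref{sec:Phi}, the central limit theorem and the continuity of $\Phi$.

Lemma \ref{lem:sums}(iii) gives (iii)$\Leftrightarrow$(iv), and Theorem \ref{thm:general}(a) gives (iv)$\Rightarrow$(ii)$\Rightarrow$(i). Assume (i). By Theorem \ref{thm:general}, $\{G_n\}$ is relatively compact and all its limit points have the same $\E\mu_G$. It remains to see that $\E\mu_G$ determines $G$.

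The unconditional law of $W$ is rotation invariant. So it is determined by the law of $\Re W$, and also by that of $|W|$. It is infinitely divisible on $\mathbb R^2$. Its Gaussian covariance is $\frac\sigma2I$, and its L\'evy measure is the rotation invariant measure with radial part $\nu$. By uniqueness in the L\'evy--Khintchine formula, it determines $\sigma$ and $\nu$. \qed

\subsection{Proof of Theorem \ref{thm:rows}}
\step1 Each hypothesis in the theorem makes either the EESDs or $S_n$ tight. By \eqref{eq:tight} with $K=K_{1/4}$, or by the scalar case of Lemma \ref{lem:PZ}, a sum of at least $n/4$ independent copies of $s_1^2$ is tight. So $s_1\to0$ in probability. By the symmetrisation inequality, $x_1$ minus its median tends to $0$ in probability.

Subtracting a constant from all entries changes $A_n$ by a matrix of rank at most one, and does not change $S_n$. We may therefore suppose that Assumption I holds, and work with $A_n(y)$. Then
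$$G_n=\Big(\frac1n\sum_{j\in J_n}\delta_{u_j}\Big)\otimes\Gamma_n,\qquad\Gamma_n=n\,\E\Big[\frac{y_1^2}{1+y_1^2}\delta_{|y_1|}\Big],$$
and the first factor tends to $\ell$. By Lemma \ref{lem:sums}(iii), $S_n$ converges if and only if $\Gamma_n$ does. In that case Theorem \ref{thm:general}(a) gives the stated LSD.

Conversely, suppose the EESDs are tight. Then $\{\Gamma_n\}$ is relatively compact by Theorem \ref{thm:general}(b), and each limit point $\Gamma$ gives a subsequential LSD $\mu_G$ with $G=\ell\otimes\Gamma$. We have to recover $\Gamma$, that is $(\sigma_0,\nu_0)$, from the LSD.

\step2 As $G$ is finite, $\eta_G$ is almost surely finite. By \eqref{eq:mk}, the second moment of $\mu_G$ is $\int w\,d\eta_G$. Its Laplace transform is
$$\exp\Big(-\theta\sigma_0\int w\,d\ell-\iint\big(1-e^{-\theta w(u)r^2}\big)\,\ell(du)\,\nu_0(dr)\Big).$$
So the law of $\mu_G$ determines $\sigma_0$ and the image of $\ell\otimes\nu_0$ under $(u,r)\mapsto w(u)r^2$. For the circulants $w$ is constant, and this gives $\nu_0$.

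For $T_n$ and $H_n$, the function $w$ maps $\ell$ to a multiple of Lebesgue measure on $(0,\max w]$. So the image of $\ell\otimes\nu_0$ has, at $v>0$, a density equal to a fixed multiple of
$$\int r^{-2}\one_{\{r^2>v/\max w\}}\,\nu_0(dr).$$
This function of $v$ determines $\nu_0$. Part (a) follows, and (b) follows from (a) and Theorem \ref{thm:general}(c).

\step3 For the circulants, (c) holds because $\E\mu_G$ determines $G$. For $T_n$ and $H_n$, let $\beta_{2k}$ be the even moments of the limit of the EESD. For a limit point $\Gamma$ put $C_{2k}=\int r^{2k-2}(1+r^2)\Gamma(dr)$. By \eqref{eq:mean},
$$\beta_{2k}=\sum_{\eps\in\cS_{2k}}\sum_{\pi\in B(\eps)}\Big(\int p_\eps(v_\pi)\,d\ell^{\otimes|\pi|}\Big)\prod_{V\in\pi}C_{|V|}.$$
All terms are non-negative. The one-block partition with alternating signs has coefficient at least $1/2$. Hence $C_{2k}\le2\beta_{2k}$, and the $\beta$'s determine the $C$'s recursively.

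The symmetrisation of $(1+r^2)\Gamma$ has $2k$th moment $C_{2k+2}$. Put $a_k=C_{2k+2}^{-1/(2k+2)}$, so that $\sum a_k=\infty$. We have $a_k^{1+1/k}\ge a_k/2$ unless $a_k<2^{-k}$. Therefore
\begin{equation}\label{eq:shift}
\sum_kC_{2k+2}^{-1/2k}=\sum_ka_k^{1+1/k}=\infty.
\end{equation}
By Carleman's theorem the $C$'s determine $\Gamma$. \qed

\subsection{Proof of Theorem \ref{thm:seq}}
Let $Y_j=X_j-X_j'$, where $X'$ is an independent copy of $X$. By the formula for the second moment, $\mu_G=\delta_0$ almost surely only when $G=0$. So by Theorem \ref{thm:rows}, convergence as in (a) holds if and only if $(Y_1+\dots+Y_n)/b_n$ has a non-degenerate limit. This proves (a), and also shows that $b_n\to\infty$.

By \eqref{eq:d}, a limit in probability is then unaffected by changing finitely many $X_j$. By the zero--one law it is non-random. So (b) follows from Theorem \ref{thm:rows}(b).

In (c), sufficiency is Result \ref{res:iid}, since the mean contributes a matrix of rank at most one. Suppose now that the ESD converges almost surely. As we have seen, the limit $\mu$ is non-random, and $(Y_1+\dots+Y_n)/b_n$ converges to $N(0,v)$ with $v>0$.

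Let $K=K_{1/4}$ and choose $t$ with $2\mu\{|\lambda|\ge t/2\}<c_K^2/384$. By \eqref{eq:weyl}, almost surely
$$\limsup_nN(A_n(Y)/b_n,t)\le2\mu\{|\lambda|\ge t/2\}.$$
Write $Y_j=e_j|Y_j|$ with independent fair signs $e_j$. By Fatou's lemma the same bound holds when $N(A_n(Y)/b_n,t)$ is first averaged over the signs. Put $M^2=2t^2/c_K$. Lemma \ref{lem:PZ} shows that, almost surely, $\sum_{u_j\in K}Y_j^2\le M^2b_n^2$ for all large $n$.

In particular $|Y_j|\le Mb_n$ for $n/4\le j<n/2$. For $n=2^k$ these ranges of $j$ are disjoint. So the second Borel--Cantelli lemma gives
$$\sum_ka_k<\infty,\qquad\text{where }a_k=2^k\,\PP(|Y_0|>Mb_{2^k}).$$
Let $\tau_k=\E[Y_0^2\one_{\{|Y_0|\le Mb_{2^k}\}}]$. The normal convergence criterion \cite{GK} gives $2^k\tau_k/b_{2^k}^2\to v$. Hence, for a constant $C$ and all large $k$,
$$\tau_{k+1}-\tau_k\le M^2b_{2^{k+1}}^2\,\PP(|Y_0|>Mb_{2^k})\le Ca_k\tau_{k+1}.$$
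So $\tau_{k+1}\le\tau_k/(1-Ca_k)$ for large $k$, and $\tau_k$ is bounded. As $b_n\to\infty$, we get $\E Y_0^2<\infty$, and therefore $\E X_0^2<\infty$. \qed

\subsection{Proof of Theorem \ref{thm:density}}
Like Sen and Vir\'ag \cite{SV}, we split a Gaussian matrix into independent Fourier modes and average over one mode at a time. Their spectral averaging needs the modes to be semidefinite, and the Hankel modes are not. We average instead over a $2\times2$ block of trace zero. Averaging over blocks is also used for orbital models in \cite{PSSS}, where the blocks are GOE or GUE matrices.

\begin{lemma}\label{lem:avg}
Let $g,h$ be independent $N(0,1)$ variables, and let
$$W=\begin{pmatrix}g&h\\h&-g\end{pmatrix}\qquad\text{or}\qquad W=\sqrt2\,gI_2.$$
Let $B$ be a real symmetric $n\times n$ matrix, let $P$ be a real $n\times2$ matrix of rank $2$, and let $\Im z>0$. Then
$$\E\Im\Tr\big[P^\top(B+PWP^\top-z)^{-1}P\big]\le4\pi.$$
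\end{lemma}
\begin{proof}
Let $X$ be a real symmetric $2\times2$ matrix. In the first case, the eigenvalues of $W-X$ are $-\frac12\Tr X\pm|(g,h)-b|$ for some $b\in\mathbb R^2$ depending on $X$. The density of $|(g,h)-b|$ at $\rho$ is the integral of the planar Gaussian density over a circle of radius $\rho$, with respect to arc length. Arc length is at most $|dg|+|dh|$, and a line meets a circle at most twice. So this density is at most $4/\sqrt{2\pi}<2$. In the second case each eigenvalue is normal with variance $2$, and again has density less than $2$.

Let $F(Z)=\E\Tr(W-Z)^{-1}$ for $Z=X+iY$, with $X,Y$ real symmetric and $Y$ positive definite. Since $\int\theta(\lambda^2+\theta^2)^{-1}d\lambda=\pi$, we have shown that
\begin{equation}\label{eq:scalar}
\Im F(X+i\theta I)\le4\pi\quad\text{for all real symmetric $X$ and all }\theta>0.
\end{equation}
For general $Y$, choose $\theta>0$ with $Y\ge\theta I$. The function
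$$\zeta\mapsto\Im F\big(X+i\theta I+\zeta(Y-\theta I)\big)$$
is continuous and bounded by $2/\theta$ on the closed upper half plane, and harmonic inside. On the real line it is at most $4\pi$, by \eqref{eq:scalar}. By the Poisson formula it is at most $4\pi$ at $\zeta=i$. Thus $\Im F(X+iY)\le4\pi$.

Now $R=P^\top(B-z)^{-1}P$ is complex symmetric with positive definite imaginary part. So it is invertible, and $Z=-R^{-1}$ has the same two properties. The resolvent identity gives
$$P^\top(B+PWP^\top-z)^{-1}P=(R^{-1}+W)^{-1}=(W-Z)^{-1},$$
and the lemma follows.
\end{proof}

\step1 We prove (a). By scaling we may take $a=1$. For $1\le k\le n$ put $\theta_k=(2k-1)\pi/(2n)$. For integers $m$ with $|m|<2n$,
\begin{equation}\label{eq:orth}
\sum_{k=1}^n\cos m\theta_k=n\one_{\{m=0\}}.
\end{equation}
Let $P_k$ be the $n\times2$ matrix whose $b$th row is $n^{-1/2}\big(\cos(b-\frac12)\theta_k,\ \sin(b-\frac12)\theta_k\big)$. It has rank $2$, since $\sin\theta_k\ne0$. By \eqref{eq:orth}, $\sum_kP_kP_k^\top=I_n$.

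Let $W_1,\dots,W_n$ be independent copies of the first matrix of Lemma \ref{lem:avg}, and put
$$A=\sum_{k=1}^nP_kW_kP_k^\top.$$
By the addition formulas, $A$ is the Hankel matrix with input
$$x_j=\frac1n\sum_k(g_k\cos j\theta_k+h_k\sin j\theta_k),\qquad1\le j\le2n-1.$$
By \eqref{eq:orth} these variables are i.i.d.\ $N(0,1/n)$. Applying Lemma \ref{lem:avg} to $W_k$, conditionally on the other blocks, we obtain
$$\E\Im\tr(D+A-z)^{-1}=\frac1n\sum_{k=1}^n\E\Im\Tr\big[P_k^\top(D+A-z)^{-1}P_k\big]\le4\pi.$$
So the convolution of $\E\mu_{D+A}$ with any Cauchy kernel is bounded by $4$. Hence $\E\mu_{D+A}$ has a density bounded by $4$. Such a bound passes to weak limits, and so it holds for $\mathcal L_H$. This proves (a).

With the second choice of $W$, the matrix $A$ is Toeplitz with input $x_j=\frac{\sqrt2}n\sum_kg_k\cos j\theta_k$. By \eqref{eq:orth} these variables are independent and normal, of variance $1/n$ for $j\ge1$ and $2/n$ for $j=0$. The same bound holds for $\E\mu_{D+A}$.

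\step2 We prove (b). Fix a simple configuration $\eta_0$ with points $(v_i,r_i)$, $r_i>0$. Let $G$ have $\sigma=a^2\ell$ and $\nu=\sum_i\delta_{(v_i,r_i)}$. Let $\xi$ be the array built for this $\nu$ in Step 4 of the proof of Theorem \ref{thm:general}. Let $x$ be the Gaussian input of Step 1, independent of $\xi$. The entries $\xi_j+ax_j$ are symmetric and satisfy Assumption I. Separating the events $\xi_j=0$ and $\xi_j\ne0$ shows that their measures $G_n$ converge to $G$.

Let $f\ge0$ be Lipschitz with compact support, and condition on $\xi$. By Step 1, the conditional mean of $\int f\,d\mu_{A_n(\xi+ax)}$ is at most $\frac4a\int f(\lambda)\,d\lambda$. By the Hoffman--Wielandt inequality, this integral is a Lipschitz function of $x$, with a constant independent of $n$. So its conditional variance is $O(1/n)$, by the Gaussian Poincar\'e inequality. Theorem \ref{thm:general}(a) now gives
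$$\int f\,d\mu_G\le\frac4a\int f(\lambda)\,d\lambda\quad\text{almost surely}.$$
With positive probability $\eta_G=a^2\ell\otimes\delta_0+\eta_0$. So $\Phi(a^2\ell\otimes\delta_0+\eta_0)$ satisfies the inequality for every such $f$, and has a density bounded by $4/a$. Every configuration with $\sigma\ge a^2\ell$ is a limit in $\cM$ of configurations of this form. The continuity of $\Phi$ completes the proof. \qed

\section{Discussion}\label{sec:disc}
\subsection{Entries satisfying Assumption A}
We deduce Result \ref{res:BSS} from Theorem \ref{thm:general}. By \eqref{eq:d} we may replace $x_j$ by $\xi_j$. Since $\max_j\E\xi_j^2=O(1/n)$, Assumption I holds. Also $|c_j|\le|\E\xi_j|+\E\xi_j^2=o(n^{-1/2})$ uniformly in $j$, so Remark \ref{rem:centre} applies. By Minkowski's inequality, $n\E y_j^{2k}-g_{2k}(j/n)\to0$ uniformly in $j$.

Let $f\ge0$ be continuous and compactly supported on $U$. The $2k$th moment of the measure $\sum_jf(u_j)\E[y_j^2\delta_{|y_j|}]$ tends to $\int fg_{2k+2}$. The integral is over the limiting range of $j/n$, and $f$ is a constant for the circulants. Since $\|g_{2k}\|_\infty\le\alpha_{2k}$, the argument for \eqref{eq:shift} shows that these limits satisfy Carleman's condition. So the measures converge weakly for each $f$. It follows that $G_n\to G$, where
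$$\int f(u)\,r^{2k}(1+r^2)\,G(du,dr)=\int fg_{2k+2},\qquad k\ge0.$$
Theorem \ref{thm:general} gives Result \ref{res:BSS}, and \eqref{eq:mean} gives the moment formulas of \cite{BSS}.

We also obtain convergence of the ESD in distribution. Taking $k=1$ above, we see that the limit is non-random exactly when $\int g_4=0$. Theorem 3.3(b) in the arXiv version of \cite{BSS} asserts convergence of the ESD of $T_n$ and $H_n$, almost surely or in probability, to the limit of the EESD. When $\int g_4>0$, that statement holds only for the EESD.

\subsection{Sparse and heavy-tailed entries}
Let $x_j=B_jY_j$, where the $B_j$ are Bernoulli$(p_n)$ with $np_n\to\lambda\in(0,\infty)$, the $Y_j$ have any fixed law, and all are independent. Theorem \ref{thm:rows} applies with $\sigma_0=0$ and $\nu_0(dr)=\lambda\PP(|Y_1|\in dr)$ on $(0,\infty)$. The case $Y_j=1$ is Result \ref{res:random}(a).

Now let the law of $Y_j\geq0$ alternate, according to the parity of $n$, between two different laws with the same moments. Parts (i) and (ii) of Assumption A hold with $t_n=\infty$. By Theorem \ref{thm:rows} the ESD does not converge in distribution, and for the circulants the EESD does not converge either. So part (iii) of Assumption A cannot simply be deleted.

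If $\PP(|X_0|>t)$ is regularly varying of index $-\alpha\in(-2,0)$ and $n\PP(|X_0|>b_n)\to1$, then Theorem \ref{thm:rows} applies to $X_j/b_n$ with $\sigma_0=0$ and $\nu_0(dr)=\alpha r^{-\alpha-1}dr$. This gives the convergence in Result \ref{res:random}(b) and extends it to the Hankel matrix. No balance between the two tails is needed.

\subsection{Variance profiles and band matrices}
Let $x_j=a_{j,n}X_j$, where the $X_j$ are i.i.d.\ with mean $0$ and variance $1$ and $\max_j|a_{j,n}|\to0$. Suppose $\sum_ja_{j,n}^2\delta_{u_j}$ converges vaguely on $U$ to a locally finite measure $\sigma$. Then $|c_j|\le a_{j,n}^2$ and $G_n\to\sigma\otimes\delta_0$. So the ESD of $A_n(x)$ converges in probability to $\Phi(\sigma\otimes\delta_0)$. The measure $\sigma$ may be singular or of infinite mass. Bands of width $m_n\to\infty$ with $m_n=o(n)$, which are outside the scope of \cite{BSS}, correspond to atoms of $\sigma$. For $T_n$ and $\sigma=\delta_0$, formula \eqref{eq:mk} gives the normal limit known from \cite{BasakBose}.

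\subsection{Open questions}
Three questions are not settled here. First, we do not know whether Carleman's condition can be removed from Theorem \ref{thm:rows}(c) for $T_n$ and $H_n$. Second, for non-identically distributed Toeplitz and Hankel entries, Theorem \ref{thm:general} says that the ESD of $A_n(y)$ converges in distribution if and only if $\{G_n\}$ is relatively compact and all its limit points give the same law of $\mu_G$. We have not determined when two measures $G$ do so. For $H_n$, the reflection $u\mapsto2-u$ gives examples. Third, our density bound says nothing about smoothness, nor about the case $\sigma=0$, where absolute continuity for stable entries is a question of \cite{BiS}.

\end{document}
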